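\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dsix}{\mathcal{D}_6}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{Symmetry Classes of Convex Polyominoes on the Honeycomb Lattice by Carving the Corners of a Hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gouyou-Beauchamps and Leroux counted the convex polyominoes of the honeycomb lattice in every symmetry class, by area and half perimeter, and thus obtained the series of \emph{free} and of \emph{asymmetric} ones. We give a short derivation which treats all the classes together. A convex polyomino is a hexagon with a Ferrers diagram removed from each corner, and at most one pair of these diagrams can get in each other's way. The resulting formulas are explicit and involve no functional equations.
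\end{abstract}

\section{Introduction}

A \emph{polyomino} is here a nonempty, finite, connected set of cells of the honeycomb lattice, considered up to translation. Its \emph{area} counts its cells and its \emph{perimeter} counts its boundary edges. The cells of the lattice line up in three directions, and a polyomino is \emph{convex} if it meets every such line of cells in an interval. The dihedral group $\Dsix$ of order $12$ acts on convex polyominoes. The orbits are the \emph{free} convex polyominoes, and a polyomino with trivial stabilizer is \emph{asymmetric}.

The enumeration of convex polyominoes by perimeter is due to Hassani \cite{Ha} and to Denise, D\"urr and Hassani \cite{DDH}. Gouyou-Beauchamps and Leroux \cite{GL} added the area and determined the series of all the symmetry classes. They cut a polyomino into blocks of nine kinds, according to the growth of its upper and lower profiles, count each kind, and glue the blocks together. The symmetry classes then require further constructions, among them arrowheads, directed convex polyominoes and several cases of decorated hexagons. Their answer combines explicit sums with functional equations. We know of no other proof.

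Our aim is to obtain all these series from a single construction, using no result of \cite{GL}. We remove six Ferrers diagrams from the corners of a hexagon and at first allow them to collide. With any prescribed symmetry, these objects are counted by a product of matrices. A collision can involve only one pair of opposite corners, and we subtract the collisions by cutting two lattice paths at their first and last common vertices.

These ideas have precedents on the square lattice. Removing Ferrers diagrams from a bounding rectangle is classical; Leroux, Rassart and Robitaille \cite{LRR} use it for quarter-turn symmetry. Bousquet-M\'elou and Guttmann \cite{BG} count convex polygons by perimeter by allowing self-intersections and then subtracting them; see also \cite{BCFRS}. Weighting crossing paths by their signed area goes back to P\'olya \cite{Po} and Flajolet \cite{Fl}, and Fereti\'c \cite{Fe} applied it to convex polyominoes. The final use of Burnside's Lemma and M\"obius inversion follows \cite{LRR,GL}. What we add is the description by six corners (Lemmas \ref{lem:bij} and \ref{lem:touch}) and the uniform treatment of symmetries that it allows.

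For a subgroup $H$ of $\Dsix$, let $F_H(q,t)$ be the generating series of the convex polyominoes fixed by $H$, where $q$ marks the area and $t$ the half perimeter. In subscripts we name a subgroup by its generators, and we omit the trivial one. The series $F_H$ are given by the theorem of Section \ref{sec:global}, and those of free and asymmetric polyominoes in Section \ref{sec:concl}.

\section{Preliminaries}

\subsection{The lattice and the dihedral group}

We identify the cells with their centers, which form a triangular lattice $\Lambda$. Let $r$ be the clockwise rotation by $\pi/3$, let $u_0$ be the unit vector pointing up, and put $u_k=r^ku_0$, with indices taken modulo $6$. Two points of $\Lambda$ are adjacent when they differ by some $u_k$. A \emph{lattice line} is a line through two adjacent points. A \emph{row} of a polyomino is a nonempty intersection with a lattice line, and vertical rows are \emph{columns}. In a convex polyomino each row ends at two boundary edges and each boundary edge ends one row. Hence \emph{the half perimeter is the number of rows}.

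Let $h$ and $v$ be the reflections in the horizontal and vertical axes. The subgroups of $\Dsix=\gp{r,h}$ fall into ten conjugacy classes, represented in Table \ref{tab:K}. Conjugate subgroups have the same series $F_H$, so we consider only these ten.

\subsection{Ferrers diagrams}

Put $\N=\{0,1,2,\dots\}$. A \emph{diagram} is a finite subset $\lambda$ of $\N^2$ which contains, with $(x,y)$, every $(x',y')\in\N^2$ such that $x'\le x$ and $y'\le y$. Its \emph{extents} $i$ and $j$ are the numbers of its points of the forms $(x,0)$ and $(0,y)$. Let $B_{ij}(z)$ be the sum of $z^{|\lambda|}$ over the diagrams with extents $i,j$, and let $b_i(z)$ be the sum over the self-conjugate diagrams with extents $i,i$. Then $B_{00}=b_0=1$ and, for $i,j\ge1$, we have $B_{i0}=B_{0j}=0$ and
\begin{equation}\label{eq:B}
B_{ij}(z)=z^{i+j-1}\qbin{i+j-2}{i-1}{z},\qquad
b_i(z)=z^{2i-1}\prod_{l=1}^{i-1}(1+z^{2l-1}).
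\end{equation}
Indeed, removing the largest hook leaves an arbitrary diagram in an $(i-1)\times(j-1)$ box, and these are counted by the Gaussian binomial coefficient. A self-conjugate diagram is determined by its diagonal hooks, which have distinct odd sizes.

\subsection{Carved hexagons}\label{sec:carved}

Take
\begin{equation}\label{eq:range}
m,n\in\N,\qquad a,d\in\{0\}\cup(\N+\half),\qquad a,d\le\min(m,n).
\end{equation}
Let $R$ be the parallelogram with sides $mu_1$ and $nu_2$, left vertex $O$ and right vertex $O'=O+mu_1+nu_2$. Cut off an equilateral triangle of side $a$ at $O$ and one of side $d$ at $O'$. What remains is a possibly degenerate hexagon $X$. Its sides, read clockwise from the left one, are the vectors $\sigma_ku_k$, where
\begin{equation}\label{eq:sigma}
(\sigma_0,\dots,\sigma_5)=(a,\ m-a,\ n-d,\ d,\ m-d,\ n-a).
\end{equation}
\emph{Corner} $k$ is the vertex $V_k$ between sides $k$ and $k+1$. We draw a diagram in this corner by representing $(x,y)$ as the unit rhombus with sides $u_k,u_{k+1}$ and center
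\begin{equation}\label{eq:coord}
V_k-(x+\half)u_k+(y+\half)u_{k+1}.
\end{equation}

A \emph{carved hexagon} is a hexagon $X$ with a diagram $\lambda_k$, of extents $i_k,j_k$, in each corner $k$, such that
\begin{equation}\label{eq:side}
j_{k-1}+i_k\le\sigma_k\qquad\text{for all }k.
\end{equation}
See Figure \ref{fig:carved}. The diagrams are allowed to overlap in the interior of $X$. The \emph{weight} of a carved hexagon is
\begin{equation}\label{eq:weight}
t^{2(m+n)-a-d}\;q^{mn-(a^2+d^2)/2-\sum_k|\lambda_k|}.
\end{equation}
The exponent of $t$ is the perimeter of $X$. The exponent of $q$ is the area of $X$, measured in unit rhombi, minus the sizes of the diagrams.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.75cm,0.433cm)},y={(0.75cm,-0.433cm)}]
\fill[black!18] (1.5,0)--(2.5,0)--(1.5,1)--(0.5,1)--cycle;
\fill[black!18] (6,0)--(4,0)--(4,1)--(5,1)--(5,2)--(6,2)--cycle;
\fill[black!18] (3.5,5)--(5.5,3)--(4.5,3)--(2.5,5)--cycle;
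\fill[black!18] (0,5)--(2,5)--(2,3)--(1,3)--(1,2)--(0,2)--cycle;
\draw (0,1.5)--(1.5,0)--(6,0)--(6,2.5)--(3.5,5)--(0,5)--cycle;
\draw[very thick] (0,0)--(4,0)--(4,1)--(5,1)--(5,2)--(6,2)--(6,5);
\draw[very thick,dashed] (0,0)--(0,2)--(1,2)--(1,3)--(2,3)--(2,5)--(6,5);
\foreach \p/\s in {2.5/0.5,3.5/0.5,0.5/1.5,1.5/1.5,2.5/1.5,3.5/1.5,4.5/1.5,
 1.5/2.5,2.5/2.5,3.5/2.5,4.5/2.5,5.5/2.5,2.5/3.5,3.5/3.5,2.5/4.5}
 {\fill (\p,\s) circle (2.2pt);}
\node[left] at (0,0) {$O$};
\node[right] at (6,5) {$O'$};
\node at (1.5,0.5) {$\lambda_0$};
\node at (5.5,0.5) {$\lambda_1$};
\node at (4,4) {$\lambda_3$};
\node at (1,4) {$\lambda_4$};
\node at (6.4,3.8) {$\pi$};
\node at (4.8,5.5) {$\pi'$};
\end{tikzpicture}
\caption{A carved hexagon with $(m,n,a,d)=(6,5,\frac32,\frac52)$ and $\lambda_2=\lambda_5=\emptyset$. The dots are the cells of the corresponding polyomino. The paths $\pi,\pi'$ are defined in Section \ref{sec:paths}.}
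\label{fig:carved}
\end{figure}

We use three classes of carved hexagons:
\[
\cZ:\ a\ne0,\ d\ne0;\qquad\quad \cE:\ a=0,\ d\ne0;\qquad\quad \cM:\ a=d=0.
\]
Their total weights $Z,E,M$ are power series in $t^{1/2}$ whose coefficients are Laurent polynomials in $q^{1/8}$. The series $M$ has constant term $1$ and is therefore invertible.

The hexagons occurring in $\cZ$ are exactly those with all $\sigma_k$ in $\N+\half$: for such a hexagon, put $a=\sigma_0$, $d=\sigma_3$, $m=\sigma_0+\sigma_1$, $n=\sigma_2+\sigma_3$, and \eqref{eq:sigma} follows from $\sum_k\sigma_ku_k=0$. Thus $\Dsix$ acts on $\cZ$, preserving weights. In the same way $\gp{h,v}$ acts on $\cM$ and $\gp h$ acts on $\cE$.

\section{Convex polyominoes}

\subsection{The six corners of a polyomino}

Consider an element of $\cZ$ and put $s_k=\sigma_k-\half$. Place it so that the unit rhombi tiling $R$ are centered at points of $\Lambda$. Every side of $X$ then runs midway between two consecutive lattice lines, and $X\cap\Lambda$ is a convex polyomino. It has $m$, $n$ and $m+n-a-d$ rows in the three directions, and its number of cells is
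\begin{equation}\label{eq:cells}
mn-\half s_0(s_0+1)-\half s_3(s_3+1)=mn-\half(a^2+d^2)+\tfrac14 .
\end{equation}

The points \eqref{eq:coord} now belong to $\Lambda$, so we may regard each diagram as a set of lattice points, and $(x,y)$ as \emph{coordinates at corner $k$}. In these coordinates the neighbors of a point differ from it by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. The points of $X\cap\Lambda$ have $x,y\ge0$, and those next to sides $k$ and $k+1$ are $(0,0),\dots,(s_k,0)$ and $(0,0),\dots,(0,s_{k+1})$. Moreover $X$ contains the whole box $[0,s_k]\times[0,s_{k+1}]$; this is clear at the top corner and follows by rotation at the others. Condition \eqref{eq:side} becomes $j_{k-1}+i_k\le s_k$.

Two diagrams \emph{touch} if some point of one is equal or adjacent to some point of the other. An element of $\cZ$ is \emph{good} if no two of its diagrams touch, and \emph{bad} otherwise.

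\begin{lemma}\label{lem:bij}
Removing the diagrams from $X\cap\Lambda$ is a bijection from the good elements of $\cZ$ onto the convex polyominoes. It commutes with $\Dsix$ and multiplies the weight by $q^{1/4}$.
\end{lemma}

\begin{proof}
Start from a good element and delete the points one at a time, taking those of each diagram in increasing order of $x+y$. When $(x,y)\in\lambda_k$ is deleted, its neighbors $(x-1,y)$, $(x,y-1)$, $(x-1,y-1)$ are already absent. Its neighbors $(x+1,y)$, $(x+1,y+1)$, $(x,y+1)$ are still present, since they lie in the box $[0,s_k]\times[0,s_{k+1}]$ and in no other diagram. These three form a connected set, so the deletion preserves connectedness. It shortens three rows at one end and empties none, so it also preserves convexity and the half perimeter. We end with a convex polyomino, whose weight is as stated by \eqref{eq:cells}. The construction clearly commutes with $\Dsix$.

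Conversely, let $P$ be a convex polyomino. Its six supporting lattice lines bound a hexagon with integer sides $s_k\ge0$. Moving each line outward by half the spacing of the lattice lines gives a hexagon $X$ with sides $s_k+\half$. For a point $p=(x,y)$ in coordinates at corner $k$, let $C_k(p)$ be the $120^\circ$ sector $\{(x',y'):x'\le x,\ y'\le y\}$, and put
\begin{equation}\label{eq:lambda}
\lambda_k=\{p\in X\cap\Lambda:\ C_k(p)\cap P=\emptyset\}.
\end{equation}

\emph{These six sets partition $(X\cap\Lambda)\setminus P$.} Let $p$ be a point of the latter set. Each of the three lattice lines through $p$ meets $P$, because $P$ is connected, and does so on one side of $p$ only, because $P$ is convex. So exactly three of the six lattice rays from $p$ are free of points of $P$. A chain of adjacent points cannot cross a lattice ray without having a point on it. Hence $P$ lies in one of the three open sectors bounded by the free rays, and this sector contains the other three rays. The free rays are therefore consecutive. They span $C_k(p)$ for exactly one $k$, and $p\in\lambda_k$ for this $k$ only.

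\emph{They do not touch.} Let $p,p'$ be adjacent points of $(X\cap\Lambda)\setminus P$. The line through them meets $P$, say beyond $p'$. If $p'\in\lambda_k$, then $p$ lies on a free ray from $p'$, so $C_k(p)\subset C_k(p')$ and $p\in\lambda_k$.

\emph{They are diagrams satisfying \eqref{eq:side}.} For each $k$, choose a point of $P$ next to side $k$. At corner $k$ we see two of the chosen points, $(x_0,0)$ and $(0,y_0)$. If $(x,y)\in\lambda_k$, then $x<x_0$ and $y<y_0$ by \eqref{eq:lambda}. So the box $[0,x]\times[0,y]$ lies in $X$, and its lattice points belong to $\lambda_k$. Thus $\lambda_k$ is a diagram, with $i_k\le x_0$. The same argument at corner $k-1$ gives $j_{k-1}\le s_k-x_0$.

We have found a good element that produces $P$, and it is the only one. Indeed, deletion empties no row, so any such element has the same hexagon $X$. Its diagrams are contained in the sets \eqref{eq:lambda} and have the same union, so they are equal to them.
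\end{proof}

\subsection{Diagrams which touch}

\begin{lemma}\label{lem:touch}
In a bad element of $\cZ$, exactly one pair of diagrams touch, and they lie in opposite corners.
\end{lemma}

\begin{proof}
Number the columns of $X$ from $-s_1$ to $s_2$, so that column $0$ passes through $V_1$. By \eqref{eq:coord}, the point $(x,y)$ of corner $0$, $1$, $2$ or $3$ lies in column
\[
y-s_1,\qquad y-x,\qquad s_2-x\qquad\text{or}\qquad s_2-y,
\]
respectively. Since $j_0+i_1\le s_1$, the diagram $\lambda_0$ lies strictly to the left of column $-i_1$. The diagram $\lambda_1$ lies strictly to its right. So does $\lambda_2$, since $i_2\le s_2$. If $s_4\le s_2$, then so does $\lambda_3$, since $j_3\le s_4$.

Thus $\lambda_0$ touches neither $\lambda_1$ nor $\lambda_2$, and by rotation only opposite diagrams can touch. If $\lambda_0$ touches $\lambda_3$, then $s_2<s_4$. The reflection fixing side $2$ exchanges corners $0$ and $3$, and sides $4$ and $0$, so we also have $s_2<s_0$. Rotating by $r^2$, we see that for $k=0,2,4$ the diagrams $\lambda_k$ and $\lambda_{k+3}$ can touch only if $s_{k+2}$ is strictly the smallest of $s_0,s_2,s_4$. This holds for at most one $k$.
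\end{proof}

\subsection{Pairs of paths}\label{sec:paths}

It remains to count the elements of $\cZ$ in which $\lambda_1$ touches $\lambda_4$. In any carved hexagon, these two diagrams occupy the top and bottom corners of $R$. They are encoded by two paths from $O$ to $O'$ with steps $u_1$ and $u_2$: the diagram $\lambda_1$ is the part of $R$ above a path $\pi$, and $\lambda_4$ is the part below a path $\pi'$. Give the pair $(\pi,\pi')$ the weight $t^{2(m+n)}q^{mn-|\lambda_1|-|\lambda_4|}$. The exponent of $q$ is the signed area between the paths, that is, the sum of the height differences of their corresponding vertices. Hence weights multiply when pairs of paths are concatenated.

A \emph{right end} is a triple $(d,\lambda_2,\lambda_3)$ with $d\in\N+\half$ and $j_2+i_3\le d$, of weight $t^{-d}q^{-d^2/2-|\lambda_2|-|\lambda_3|}$. Conditions \eqref{eq:side} for sides $2$ and $4$ say that $\pi$ finishes with at least $d+i_2$ steps $u_2$ and that $\pi'$ finishes with at least $d+j_3$ steps $u_1$. We then say that the end \emph{fits} the pair. \emph{Left ends} $(a,\lambda_5,\lambda_0)$ are the mirror images of right ends. In these terms,
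\begin{itemize}
\item an element of $\cM$ is an arbitrary, possibly empty, pair of paths with common endpoints;
\item an element of $\cE$ is such a pair with a fitting right end;
\item an element of $\cZ$ is such a pair with fitting left and right ends.
\end{itemize}
In each case \eqref{eq:weight} is the product of the weights of the parts. Call a common vertex of $\pi$ and $\pi'$, other than $O$ and $O'$, a \emph{contact}. We make two observations.

\medskip\noindent
(a) \emph{If a pair is cut at a contact, a right end fits the whole pair if and only if it fits the right piece; likewise on the left.} Suppose the end fits the whole pair. Then the two paths finish along different sides of $R$, and each meets the other's side only at $O'$. So no contact lies on these two sides, and both final straight runs belong to the right piece. The converse is immediate.

\medskip\noindent
(b) \emph{In an element of $\cZ$, the diagrams $\lambda_1$ and $\lambda_4$ touch if and only if there is a contact.} As we just saw, a contact $c$ lies on no side of $R$. The adjacent points $c+\half u_0$ and $c-\half u_0$ then belong to $\lambda_1$ and $\lambda_4$ respectively. If there is no contact, then $\pi$, which starts above $\pi'$, stays strictly above it until $O'$. The closed rhombi of $\lambda_1$ are then disjoint from those of $\lambda_4$, since none of them contains $O$ or $O'$. But two rhombi of the tiling of $R$ with equal or adjacent centers always intersect.

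\medskip
Let $\cL$ be the class of elements of $\cE$ without contacts, and let $L$ be its total weight. Cut an element of $\cE$ at its last contact, or at $O$ if there is none. Cut an element of $\cZ$ in which $\lambda_1$ touches $\lambda_4$ at its first and last contacts, which may coincide. By (a) and (b), these cuts are weight-preserving bijections
\begin{equation}\label{eq:cuts}
\cE\;\cong\;\cM\times\cL,\qquad\quad
\{\text{elements of }\cZ\text{ where }\lambda_1\text{ touches }\lambda_4\}\;\cong\;v\cL\times\cM\times\cL,
\end{equation}
where $v\cL$ is the mirror image of $\cL$. So $L=E/M$, and each of the three pairs of opposite corners accounts for bad elements of total weight $L^2M$. By Lemmas \ref{lem:bij} and \ref{lem:touch}, the series of all convex polyominoes is
\begin{equation}\label{eq:F}
F=q^{1/4}\bigl(Z-3E^2/M\bigr).
\end{equation}

\section{Symmetry classes}

\subsection{Invariant carved hexagons}

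Let $Z_H$, $E_H$, $M_H$ and $L_H$ be the total weights of the $H$-invariant elements of $\cZ$, $\cE$, $\cM$ and $\cL$, whenever $H$ acts on the class. The group $H$ permutes the six sides and the six corners as it does those of a regular hexagon. By \eqref{eq:sigma}, the hexagon $X$ is invariant exactly under the conditions in the second column of Table \ref{tab:K}. For such an $X$, let $K_H$ be the sum of $q^{-\sum_k|\lambda_k|}$ over its invariant carvings. Then each of $Z_H$, $E_H$, $M_H$ is the sum
\begin{equation}\label{eq:master}
\sum_{m,n,a,d}t^{2(m+n)-a-d}\,q^{mn-(a^2+d^2)/2}\,K_H
\end{equation}
over the quadruples \eqref{eq:range} which satisfy these conditions, with $a,d\neq0$ for $Z_H$, with $a=0\ne d$ for $E_H$, and with $a=d=0$ for $M_H$.

To compute $K_H$, we use the following matrices and column vectors, indexed by $\N$:
\begin{equation}\label{eq:matrices}
B=\bigl(B_{ij}(q^{-|H|})\bigr),\qquad
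b=\bigl(b_i(q^{-|H|/2})\bigr),\qquad
S_k=\bigl([\,i+j\le\sigma_k\,]\bigr),\qquad
e_k=\bigl([\,2i\le\sigma_k\,]\bigr).
\end{equation}
Here a bracket equals $1$ if the inequality holds and $0$ otherwise.

An invariant carving is determined by one diagram in each orbit of corners. A corner on no reflection axis of $H$ carries an arbitrary diagram, repeated $|H|$ times, and contributes the factor $B$. A corner on an axis carries a self-conjugate diagram, repeated $|H|/2$ times, and contributes $b$. Condition \eqref{eq:side} for side $k$ is expressed by $S_k$. If an axis bisects that side, the two extents along it are equal and the condition is expressed by $e_k$ instead.

We multiply these factors in their order along the boundary. If $H$ consists of rotations, we go through $6/|H|$ consecutive sides and corners and take the trace. Otherwise we go from one axis of $H$ to the next. This gives the third column of Table \ref{tab:K}. Every index is bounded by some $S_k$ or $e_k$, so each entry is a finite sum of products of the polynomials \eqref{eq:B}.

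\begin{table}[ht]
\centering
\caption{Invariant hexagons and their invariant carvings}\label{tab:K}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
$H$ & Conditions on $X$ & $K_H$\\ \hline
$\{1\}$ & none & $\tr(S_0BS_1BS_2BS_3BS_4BS_5B)$\\
$\gp{r^3}$ & $a=d$ & $\tr(S_0BS_1BS_2B)$\\
$\gp{h}$ & $m=n$ & $e_0^{\top}BS_1BS_2Be_3$\\
$\gp{v}$ & $m=n,\ a=d$ & $b^{\top}S_5BS_0BS_1b$\\
$\gp{h,v}$ & $m=n,\ a=d$ & $e_0^{\top}BS_1b$\\ \hline
$\gp{r^2}$ & $m=n=a+d$ & $\tr(S_0BS_1B)$\\
$\gp{r^2,h}$ & $m=n=a+d$ & $e_0^{\top}Be_1$\\
$\gp{r}$ & $m=n=2a=2d$ & $\tr(S_0B)$\\
$\gp{r^2,v}$ & $m=n=2a=2d$ & $b^{\top}S_1b$\\
$\gp{r,h}$ & $m=n=2a=2d$ & $e_0^{\top}b$\\ \hline
\end{tabular}
\end{table}

\subsection{Invariant bad hexagons}

Let $Y_H$ be the total weight of the bad $H$-invariant elements of $\cZ$. By Lemma \ref{lem:touch}, such an element singles out one pair of opposite corners, and $H$ must preserve this pair. The rotation $r^2$ preserves no pair, so $Y_H=0$ for the last five groups of Table \ref{tab:K}.

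The first five groups lie in $\gp{h,v}$ and preserve the pair of corners $\{1,4\}$. Both $h$ and $v$ exchange the other two pairs. The groups $\{1\}$ and $\gp{r^3}$ preserve all three pairs, which contribute equally, by rotation.

The cuts \eqref{eq:cuts} respect these symmetries. The reflection $h$ acts on each piece separately, so $E_h=M_hL_h$ and $Y_h=L_h^2M_h$. The symmetries $v$ and $r^3$ act on the middle piece and exchange the two outer pieces. If $H$ contains one of them, an invariant element is therefore specified by an $H$-invariant middle piece and a right piece, which must be $h$-invariant when $h\in H$ and is otherwise arbitrary. The left piece is an image of the right piece, whose weight is thus squared.

\subsection{Global result}\label{sec:global}

Lemma \ref{lem:bij} gives $F_H=q^{1/4}(Z_H-Y_H)$. Writing $\overline G(q,t)=G(q^2,t^2)$ for any series $G$, we have proved the following.

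\begin{theorem}
Let $Z_H$, $E_H$, $M_H$ be the explicit sums given by \eqref{eq:master} and Table \ref{tab:K}. The generating series of the symmetry classes of convex polyominoes, by area and half perimeter, are
\begin{align*}
F&=q^{1/4}\bigl(Z-3E^2/M\bigr), &
F_{r^3}&=q^{1/4}\bigl(Z_{r^3}-3M_{r^3}\,\overline E/\overline M\,\bigr),\\
F_h&=q^{1/4}\bigl(Z_h-E_h^2/M_h\bigr), &
F_v&=q^{1/4}\bigl(Z_v-M_v\,\overline E/\overline M\,\bigr),\\
F_{h,v}&=q^{1/4}\bigl(Z_{h,v}-M_{h,v}\,\overline{E_h}/\overline{M_h}\,\bigr), &
F_H&=q^{1/4}Z_H\quad\text{if }r^2\in H.
\end{align*}
\end{theorem}

\section{Conclusion}\label{sec:concl}

By Burnside's Lemma, the series of free convex polyominoes is
\begin{equation}\label{eq:free}
\tfrac1{12}\bigl(F+2F_r+2F_{r^2}+F_{r^3}+3F_h+3F_v\bigr).
\end{equation}
M\"obius inversion in the lattice of subgroups gives the series $\sum_{G\ge H}\mu(H,G)F_G$ for the polyominoes whose stabilizer is exactly $H$. The defining recursion of $\mu$ shows that $\mu(\{1\},G)$ is $-1$ for $G$ of prime order, $1$ for $\gp r$, $2$ for the three subgroups of order $4$, $3$ for the two nonabelian subgroups of order $6$, and $-6$ for $\Dsix$. So the series of asymmetric convex polyominoes is
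\begin{equation}\label{eq:asym}
F-3F_h-3F_v-F_{r^2}-F_{r^3}+F_r+6F_{h,v}+3F_{r^2,h}+3F_{r^2,v}-6F_{r,h}.
\end{equation}
A polyomino of area $N$ has half perimeter at most $2N+1$. To count by area alone, it is therefore enough to expand the formulas up to $t^{2N+1}$ and then put $t=1$.

The series of all convex polyominoes in \cite{GL} also records the number of columns and the size of the last one. These parameters can be kept here too. Multiply the weight \eqref{eq:weight} by $x_k^{\sigma_k}$ for every side $k$, and by $y_k^{\sigma_k+1/2-j_{k-1}-i_k}$ for every side of non-integer length. The number of columns is $\sigma_1+\sigma_2$, and the exponents of $y_0$ and $y_3$ are the sizes of the first and last columns. The cuts \eqref{eq:cuts} still preserve weights, because the $\sigma_k$ are linear in $m,n,a,d$ and the straight runs at the ends are never cut. In \eqref{eq:F} one then replaces $3E^2/M$ by $\sum_{k=0}^2E^{(k)}E^{(k+3)}/M^{(k)}$, where the superscript shifts the indices of the new variables.

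As an illustration,
\[
q^{1/4}Z=qt^3+3q^2t^5+2q^3t^6+(3q^2+9q^3+3q^4)t^7+\cdots,\qquad q^{1/4}Y=3q^2t^7+\cdots.
\]
The first bad elements are the three rhombi of four cells with both obtuse cells removed. Table \ref{tab:num} lists the first coefficients at $q=1$. They agree with those tabulated in \cite{GL}.

\begin{table}[ht]
\centering
\caption{Symmetry classes by half perimeter, written as $Z_H-Y_H$ where $Y_H$ contributes}\label{tab:num}
\medskip
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
$\frac12$per. & $1$ & $r^3$ & $h$ & $v$ & $h,v$ & $r^2$ & $r^2,h$ & $r$ & $r^2,v$ & $r,h$ & Free & Asym.\\ \hline
3 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 0\\
5 & 3 & 3 & 1 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 1 & 0\\
6 & 2 & 0 & 2 & 0 & 0 & 2 & 2 & 0 & 0 & 0 & 1 & 0\\
7 & $15-3$ & $9-3$ & $3-1$ & $5-1$ & $3-1$ & 0 & 0 & 0 & 0 & 0 & 3 & 0\\
8 & 18 & 0 & 2 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 2 & 12\\
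9 & $77-18$ & $25-6$ & 5 & 9 & 3 & 5 & 3 & 1 & 3 & 1 & 11 & 24\\
10 & $126-6$ & 0 & $10-2$ & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 12 & 96\\
11 & $402-84$ & $66-18$ & $14-4$ & $30-6$ & $8-2$ & 0 & 0 & 0 & 0 & 0 & 39 & 204\\ \hline
\end{tabular}
\end{table}

\end{document}
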